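# A short proof of the uniform-in-time bound for non-convex SGLD with dependent data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chau, Moulines, Rásonyi, Sabanis and Zhang studied stochastic gradient Langevin dynamics (SGLD) with step size $\lambda$, a dissipative non-convex potential and conditionally $L$-mixing data. They proved that it samples the Gibbs measure with $W_1$-error $O(e^{-c\lambda n}+\sqrt\lambda)$. We give a short, self-contained proof. The data enter through one covariance bound, and the long-time behaviour comes from one Girsanov shift with bounded drift. No contraction theorem, ergodic theorem, functional inequality or maximal inequality is imported. The proof needs only second moments and unconditional mixing of order two.

## 1. The theorem

Let $U:\mathbb R^d\to[0,\infty)$ be continuously differentiable and let $h=\nabla U$. Fix $\beta>0$, put $\sigma=\sqrt{2/\beta}$, and let $\pi$ be the probability measure with density proportional to $e^{-\beta U}$. The algorithm is
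$$
\theta_{n+1}=\theta_n-\lambda H(\theta_n,X_n)+\sigma\sqrt\lambda\,\xi_{n+1},\qquad n\ge0,
$$
where the $\xi_n$ are independent standard Gaussian vectors.

The data $X_n\in\mathbb R^m$ are adapted to a filtration $(\mathcal G_n)$. We are also given decreasing $\sigma$-fields $(\mathcal G_n^+)$, with $\mathcal G_n^+$ independent of $\mathcal G_n$ for each $n$. The objects $\theta_0$, $\mathcal G_\infty$ and $(\xi_n)$ are independent. We write $\mu_n$ for the law of $\theta_n$, and $\|Z\|_2=(\mathbb E|Z|^2)^{1/2}$.

Assume the following, with constants $K_1,K_2,a,b>0$.

- **(A1)** $|H(\theta,x)-H(\theta',x')|\le K_1|\theta-\theta'|+K_2|x-x'|$ for all $\theta,\theta',x,x'$.
- **(A2)** $\langle H(\theta,x),\theta\rangle\ge a|\theta|^2-b$ for all $\theta,x$.
- **(A3)** $\mathbb E H(\theta,X_n)=h(\theta)$ for all $\theta$ and all $n\ge1$.
- **(A4)** The quantities $\|\theta_0\|_2$, $M=\sup_n\|X_n\|_2$ and $\Gamma=\sum_{\ell\ge1}\gamma_\ell$ are finite, where
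$$
\gamma_\ell=\sup_{i\ge0}\big\|X_{i+\ell}-\mathbb E[X_{i+\ell}\mid\mathcal G_i^+]\big\|_2 .
$$

**Theorem.** *Let $\lambda_{\max}=\min\{a/(2K_1^2),\,1/a\}$. There are $C_0,C_1,C_2>0$, depending only on $K_1,K_2,a,b,|H(0,0)|,\beta,d,M,\Gamma$, such that for all $0<\lambda\le\lambda_{\max}$ and $n\ge0$,*
$$
W_1(\mu_n,\pi)\le C_1e^{-C_0\lambda n}\big(1+\mathbb E|\theta_0|^2\big)+C_2\sqrt\lambda .
$$

**This contains the main theorem of [1].** That theorem has the same range of step sizes and the same conclusion, with $\mathbb E|\theta_0|^4$ in place of $\mathbb E|\theta_0|^2$. Its conclusion follows from ours because $1+t^2\le2(1+t^4)$.

Its hypotheses give (A1)–(A3) directly. They also require that $\theta_0$ have all moments, that $\mathcal G_0$ be trivial, and that $(X_n)$ be conditionally $L$-mixing. The last condition includes $M<\infty$ and the finiteness of the coefficient denoted $\Gamma_2^0(X)$ in [1]. Since $\mathcal G_0$ is trivial, that coefficient is our $\Gamma$ computed for each coordinate of $X$ and summed over the coordinates. Hence $\Gamma\le\Gamma_2^0(X)$, and (A4) holds.

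As in [1], the constants depend on $\beta$. They must: if $U(\theta)=|\theta|^2/2$ and $\theta_0=0$, then $W_1(\mu_0,\pi)$ is proportional to $\beta^{-1/2}$.

## 2. Earlier proofs, and what is new

Raginsky, Rakhlin and Telgarsky [2] treated dissipative potentials and i.i.d. data, with an error bound that grows with $n$. Barkhagen et al. [3] treated dependent data and strongly convex potentials. The uniform bound for dependent data without convexity is due to Chau et al. [1]. They remark that their proof works with $\theta_0\in L^6$, $L^4$-bounded data and conditional mixing of order $2+\varepsilon$.

The closest later arguments do not cover the whole theorem.

- Zhang, Akyildiz, Damoulas and Sabanis [4] obtain the rate $\sqrt\lambda$ under local conditions on $H$, but only for i.i.d. data. Like [1], they import the contraction theorem of Eberle, Guillin and Zimmer [5].
- Zheng and Lamperski [6] give a simpler treatment of stationary $L$-mixing data, using a family of partially averaged processes, and they allow polyhedral constraints. They assume strong convexity at large distances, rely on reflection coupling, and obtain $\sqrt{\lambda\log(1/\lambda)}$.
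- Zhou and Chen [7] obtain first-order bounds for a tamed scheme, with i.i.d. data and a $C^2$ drift.
- Schuh and Souttar [8] give a general scheme for passing from local to uniform errors, in which contraction is a hypothesis.

I know of no other proof under the hypotheses of [1]. What is new here is the proof below, together with the weaker assumption (A4).

| Task | In [1] | Here |
|---|---|---|
| Moments | Higher moments of several auxiliary processes; Lenglart's inequality | Second moments of two processes |
| Dependent data | An imported maximal inequality for conditionally mixing processes; localisation | One covariance bound |
| Discretisation | A frozen-data diffusion; relative entropy; weighted Pinsker inequality; measurable selection | One extra term in a Grönwall estimate |
| Long times | The contraction theorem of [5], applied to two diffusions | Lemma 3, proved in full |

The organising idea is to **measure the error after running the exact diffusion for one more unit of time**. This turns an $L^2$ error into a weighted total variation error of the same order. In weighted total variation, contraction is elementary. One computation proves both facts, and the theorem reduces to a scalar recursion.

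The ingredients have precedents. Restarting the averaged dynamics every $1/\lambda$ steps comes from [1, 3]. The covariance bound is of a kind that is classical for $L$-mixing processes [9]. Lemma 3 combines coupling by change of measure [10] with Hairer and Mattingly's device of tuning the weight in the total variation norm [11]. Smoothing is used to pass from Wasserstein to total variation bounds in, for example, [12, 13].

## 3. Set-up and second moments

Throughout, $C$ denotes a constant that depends only on the parameters listed in the theorem. Its value may change from line to line. Put
$$
N=\lceil1/\lambda\rceil,\qquad \tau=N\lambda\in[1,1+\lambda_{\max}],\qquad q=e^{-a},\qquad S=\sqrt{(b+d/\beta)/a}.
$$

The theorem concerns only laws. We may therefore pass to a product space on which $\theta_0$ and a Brownian motion $B$ are independent of each other and of $\mathcal G_\infty\vee\mathcal G_0^+$, and take $\sqrt\lambda\,\xi_{n+1}=B_{(n+1)\lambda}-B_{n\lambda}$. Then, for every $i$,
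$$
\mathcal F_i:=\mathcal G_i\vee\sigma(\theta_0,B)\quad\text{is independent of }\mathcal G_i^+. \tag{1}
$$
Note that $\mathcal F_i$ contains the whole Brownian path.

By (A1)–(A4), $h$ is $K_1$-Lipschitz, $|h(0)|\le C$, and $\langle h(\theta),\theta\rangle\ge a|\theta|^2-b$. Let $P$ be the time-$\tau$ transition kernel of the Langevin diffusion
$$
dL_t=-h(L_t)\,dt+\sigma\,dB_t. \tag{2}
$$
Since $h$ is Lipschitz, the solution is a deterministic continuous function of its starting point and the driving increments.

Besides Itô's formula, we use two textbook facts. Both are also used in [1].

- **Invariance:** $\pi P=\pi$. For smooth $U$ see [14, Theorem 2.1]. The present case follows by convolving $U$ with an even mollifier of radius $\varepsilon$, which changes $U$ and $\nabla U$ uniformly by $O(\varepsilon)$.
- **Girsanov's theorem** [15, §3.5]: let $u$ be bounded and progressively measurable, and put $R=\exp\big(-\int_0^\tau\langle u_t,dB_t\rangle-\frac12\int_0^\tau|u_t|^2dt\big)$. Then $\mathbb ER=1$, and $B_t+\int_0^tu_s\,ds$ is a Brownian motion on $[0,\tau]$ under $R\,d\mathbb P$.

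**Lemma 1.** *Let $L$ solve (2), with $L_0$ square integrable and independent of $B$. Then*
$$
\|\theta_n\|_2^2\le e^{-a\lambda n}\|\theta_0\|_2^2+C,\qquad
\|L_t\|_2\le e^{-at}\|L_0\|_2+S,\qquad
\int|x|^2\,\pi(dx)\le S^2 .
$$

*Proof.* By (A1) and (A2),
$$
|\theta-\lambda H(\theta,x)|^2\le(1-2a\lambda+2K_1^2\lambda^2)|\theta|^2+2b\lambda+2\lambda^2|H(0,x)|^2 .
$$
We have $2K_1^2\lambda\le a$, and $\xi_{n+1}$ is centred and independent of $(\theta_n,X_n)$. Hence $\|\theta_{n+1}\|_2^2\le(1-a\lambda)\|\theta_n\|_2^2+C\lambda$. Iterating gives the first bound.

Itô's formula gives $\frac d{dt}\|L_t\|_2^2\le-2a\|L_t\|_2^2+2aS^2$, which yields the second.

Along every ray from the origin, $\partial_rU\ge ar-b/r$, so $\pi$ has a finite second moment. Taking $L_0\sim\pi$ and letting $t\to\infty$ in the second bound gives the third. ∎

## 4. One block of the algorithm

**Lemma 2.** *For every $k\ge0$ there is a random variable $Z_k$ with law $\mu_kP$ such that*
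$$
\|\theta_{k+N}-Z_k\|_2\le C\sqrt\lambda\,(1+\|\theta_k\|_2).
$$

*Proof.* Let $L$ solve (2) for $t\ge k\lambda$, with $L_{k\lambda}=\theta_k$. Put $Y_j=L_{j\lambda}$ for $j\ge k$, and $Z_k=Y_{k+N}$. Since $\theta_k$ is independent of the later Brownian increments, $Z_k$ has law $\mu_kP$. Every $Y_j$ is $\mathcal F_k$-measurable.

Subtracting the two dynamics gives, for $k\le n\le k+N$,
$$
Y_n-\theta_n=\lambda\sum_{j=k}^{n-1}\big(H(\theta_j,X_j)-H(Y_j,X_j)\big)+\lambda\sum_{j=k}^{n-1}D_j+\sum_{j=k}^{n-1}r_j, \tag{3}
$$
where
$$
D_j=H(Y_j,X_j)-h(Y_j),\qquad r_j=\int_{j\lambda}^{(j+1)\lambda}\big(h(Y_j)-h(L_t)\big)\,dt .
$$

*The discretisation terms.* For $t\in[j\lambda,(j+1)\lambda]$, equation (2) and Lemma 1 give
$$
\|L_t-Y_j\|_2\le C\lambda(1+\|\theta_k\|_2)+\sigma\sqrt{d\lambda}.
$$
Hence $\|r_j\|_2\le C\lambda^{3/2}(1+\|\theta_k\|_2)$.

*The data terms.* Since $h(y)=\mathbb EH(y,X_1)$, we have $|H(y,x)-h(y)|\le K_2(|x|+M)$ for all $y,x$. Thus $\|D_j\|_2\le2K_2M$, also when $j=0$.

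For $k\le i<j$, put
$$
\tilde X=\mathbb E[X_j\mid\mathcal G_i^+],\qquad \tilde h(y)=\mathbb EH(y,\tilde X),\qquad \tilde D=H(Y_j,\tilde X)-\tilde h(Y_j).
$$
By (1), $\tilde X$ is independent of $\mathcal F_i$, whereas $Y_j$ is $\mathcal F_i$-measurable. Therefore $\mathbb E[\tilde D\mid\mathcal F_i]=0$.

As $j\ge1$, (A1) and (A3) give $\sup_y|h(y)-\tilde h(y)|\le K_2\gamma_{j-i}$, and so $\|D_j-\tilde D\|_2\le2K_2\gamma_{j-i}$. Since $D_i$ is $\mathcal F_i$-measurable,
$$
\mathbb E\langle D_i,D_j\rangle=\mathbb E\langle D_i,D_j-\tilde D\rangle\le4K_2^2M\gamma_{j-i}.
$$
Expanding the square, we obtain
$$
\Big\|\sum_{j=k}^{n-1}D_j\Big\|_2^2\le4K_2^2M(M+2\Gamma)\,N .
$$

Now take $L^2$ norms in (3) and use $N\lambda\le C$:
$$
\|Y_n-\theta_n\|_2\le K_1\lambda\sum_{j=k}^{n-1}\|Y_j-\theta_j\|_2+C\sqrt\lambda\,(1+\|\theta_k\|_2).
$$
The discrete Grönwall inequality finishes the proof, at the cost of a factor $e^{K_1\tau}\le C$. ∎

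## 5. One inequality for the diffusion

Define the following constants, none of which depends on $\lambda$:
$$
\kappa=\frac{(1+K_1)^2}{4\sigma^2},\qquad z_0=\frac{8S}{1-q},\qquad A=4Se^{2\kappa z_0^2},\qquad
\rho=\max\Big\{1-\frac SA,\ \frac{1+q}2\Big\}\in(q,1).
$$
Let $V(x)=A+|x|$. For a signed measure $\eta$, let $\|\eta\|_V=\int V\,d|\eta|=\sup_{|g|\le V}\int g\,d\eta$.

**Lemma 3.** *For all $x,y\in\mathbb R^d$,*
$$
\|\delta_xP-\delta_yP\|_V\le\min\{\rho,\ C|x-y|\}\,\big(V(x)+V(y)\big).
$$

*Proof.* Let $L$ solve (2) from $x$, and put $\tilde L_t=L_t+(1-t)_+(y-x)$. Then $\tilde L_0=y$, $\tilde L_\tau=L_\tau$, and
$$
d\tilde L_t=-h(\tilde L_t)\,dt+\sigma(dB_t+u_t\,dt),\qquad
\sigma u_t=h(\tilde L_t)-h(L_t)+(x-y)\mathbf 1_{\{t<1\}} .
$$
Here $|u_t|^2\le4\kappa|x-y|^2\,\mathbf 1_{\{t<1\}}$. Let $R$ be the Girsanov density associated with $u$. The variable $L_\tau$ has law $\delta_xP$ under $\mathbb P$ and law $\delta_yP$ under $R\,d\mathbb P$. Hence
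$$
\|\delta_xP-\delta_yP\|_V\le I:=\mathbb E\big[V(L_\tau)\,|1-R|\big].
$$
Put $\alpha=\mathbb E\sqrt R$. By Jensen's inequality and $\mathbb ER=1$,
$$
\alpha\ge e^{\frac12\mathbb E\log R}\ge e^{-\kappa|x-y|^2},\qquad \|1\pm\sqrt R\|_2^2=2(1\pm\alpha).
$$
We bound $I$ twice, each time by applying Cauchy–Schwarz to $1-R=(1-\sqrt R)(1+\sqrt R)$.

*Smoothing.* Using Lemma 1 under each of the two measures,
$$
I\le\|1-\sqrt R\|_2\Big(\|V(L_\tau)\|_2+\|\sqrt R\,V(L_\tau)\|_2\Big)
\le\sqrt{2\kappa}\,|x-y|\,\big(V(x)+V(y)+2S\big).
$$
Since $S\le V$, this is at most $C|x-y|\,(V(x)+V(y))$.

*Contraction.* Put $z=|x|+|y|$. We have
$$
\mathbb E|1-R|\le2\sqrt{1-\alpha^2}\le2-\alpha^2\le2-e^{-2\kappa z^2}.
$$
Using Lemma 1 again, with $\tau\ge1$,
$$
I\le A\,\mathbb E|1-R|+\mathbb E\big[|L_\tau|(1+R)\big]\le2A-Ae^{-2\kappa z^2}+qz+2S .
$$
Now $Ae^{-2\kappa z^2}+\frac{1-q}2z\ge4S$: the first term suffices when $z\le z_0$, and the second when $z\ge z_0$. Therefore
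$$
I\le2A-2S+\tfrac{1+q}2z\le\rho\,(2A+z)=\rho\,\big(V(x)+V(y)\big).\qquad∎
$$

Let $\mu,\nu$ have finite second moments, and let $(Z,Z')$ be any coupling of them. Integrating Lemma 3 over the coupling and applying Cauchy–Schwarz gives
$$
\|\mu P-\nu P\|_V\le C\,\|Z-Z'\|_2\,\big(1+\|Z\|_2+\|Z'\|_2\big). \tag{4}
$$

Next take the coupling that puts $\mu\wedge\nu$ on the diagonal and couples the two remainders independently. It satisfies $\mathbb E\big[\mathbf 1_{\{Z\ne Z'\}}(V(Z)+V(Z'))\big]=\|\mu-\nu\|_V$. Lemma 3 and the inequality $|x-y|\le V(x)+V(y)$ then give, respectively,
$$
\|\mu P-\nu P\|_V\le\rho\,\|\mu-\nu\|_V,\qquad W_1(\mu,\nu)\le\|\mu-\nu\|_V. \tag{5}
$$

## 6. Proof of the theorem

Put
$$
e_k=\|\mu_kP-\pi\|_V,\qquad w=1+\|\theta_0\|_2^2,\qquad \varepsilon_k=\sqrt\lambda\,\big(1+q^{\lfloor k/N\rfloor}w\big).
$$
Since $\lambda k\ge k/N$, Lemma 1 gives $\sqrt\lambda\,(1+\|\theta_k\|_2)^2\le C\varepsilon_k$.

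By Lemmas 1 and 2, both $\|Z_k\|_2$ and $\|\theta_{k+N}\|_2$ are at most $C(1+\|\theta_k\|_2)$. Apply (4) to the coupling $(\theta_{k+N},Z_k)$, and use Lemma 2, (5) and $\pi P=\pi$. This yields
$$
e_{k+N}\le\|\mu_{k+N}P-(\mu_kP)P\|_V+\|(\mu_kP)P-\pi P\|_V\le C\varepsilon_k+\rho\,e_k \tag{6}
$$
and
$$
W_1(\mu_{k+N},\pi)\le\|\theta_{k+N}-Z_k\|_2+W_1(\mu_kP,\pi)\le C\varepsilon_k+e_k. \tag{7}
$$

For $0\le k<N$, Lemma 1 bounds both $e_k$ and $W_1(\mu_k,\pi)$ by $Cw$. For such $k$ and all $j\ge0$, iterating (6) gives
$$
e_{k+jN}\le C\rho^jw+C\sqrt\lambda\sum_{i=0}^{j-1}\rho^{\,j-1-i}(1+q^iw)
\le C\rho^jw+C\sqrt\lambda\,\Big(\frac1{1-\rho}+\frac{\rho^jw}{\rho-q}\Big).
$$
Insert this into (7), and use $q<\rho$ and $\lambda\le\lambda_{\max}$. We obtain, for every $n\ge0$,
$$
W_1(\mu_n,\pi)\le C\rho^{\lfloor n/N\rfloor}w+C\sqrt\lambda .
$$
Finally, $\lfloor n/N\rfloor\ge\lambda n/(1+\lambda_{\max})-1$. The theorem follows with
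$$
C_0=\frac{\log(1/\rho)}{1+\lambda_{\max}}.\qquad∎
$$

**Remark.** All constants can be read off from the proof. In particular,
$$
1-\rho=\min\left\{\frac14\exp\Big(-\frac{16(1+K_1)^2(\beta b+d)}{a(1-e^{-a})^2}\Big),\ \frac{1-e^{-a}}2\right\}.
$$
The dependence on the dimension is exponential, as it is in [1].
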